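\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\epi}{epi}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{Universality of shapes in convex neural codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A neural code records which neurons are active at the same time. For place cells, it is the intersection pattern of finitely many convex sets. How much can such a finite list say about the shapes of these sets? In the plane, polygons always suffice. We show that one dimension higher, a code can dictate any shape that can be computed. For every computable convex body $K\subset\R^d$ with $d\ge2$, some code forces a receptive field, in all of its open convex realizations in $\R^{d+1}$, to be a pyramid over a projective copy of $K$. The same holds for closed realizations. More generally, we determine which classes of shapes can be described by finitely many codes. For open realizations they are exactly the $\Sigma^0_2$ classes, and for closed realizations, when $d\ge3$, they are exactly the $\Sigma^1_1$ classes. In these dimensions, open codes force precisely the computable shapes and closed codes precisely the hyperarithmetic ones.
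\end{abstract}

\section{Introduction}
A place cell is a neuron that is active in one region of an animal's environment~\cite{OD}. These regions are usually modeled by convex sets, so the neural code of a population of place cells is the intersection pattern of a family of convex sets~\cite{CIVY}. The brain has access to the code, but not to the sets. This raises a question that goes back to the beginning of the subject~\cite{CI}: How much geometry does a neural code determine?

The answer depends on whether the sets are open or closed~\cite{CGIK,LSW}. Gambacini, Jeffs, Macdonald, and Shiu~\cite{GJMS} exhibited codes that force a region of every closed realization in the plane to be flat, and deduced that closed convexity, unlike open convexity, is not monotone. They asked for a better understanding of how the two theories differ. Later work has produced further differences and smaller examples~\cite{Chan,Jeffs2,Liu}.

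Much less is known about the shapes that a code can require. Kunin, Lienkaemper, and Rosen~\cite{KLR} showed that codes can express the realizability of uniform oriented matroids of rank three. Bukh and Jeffs~\cite{BJ} proved that in the plane a code never requires anything but polygons. Both papers leave open whether polytopes suffice in higher dimensions.

Here we characterize the shapes that codes can require. Already in $\R^3$, every computable planar convex body is forced by a code, as the base of a pyramidal receptive field and up to projective equivalence. For open realizations, no other bodies are forced (Theorem~\ref{thm:single}). This follows from our main result, which identifies the classes of shapes that finitely many codes can describe (Theorem~\ref{thm:main}). Open realizations describe exactly the effectively $F_\sigma$ classes. Closed realizations, in ambient dimension at least four, describe exactly the effectively analytic classes. For instance, closed codes can express that a body is strictly convex, while open codes cannot (Corollary~\ref{cor:compare}).

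The closest precedents concern polytopes. Below~\cite{Below} showed that every polytope with algebraic vertices is forced, up to projective equivalence, as a face of a combinatorial type of polytope, and Adiprasito and Padrol~\cite{AP} made that type projectively unique. In those results a realization depends on finitely many parameters. Davis~\cite{Davis} proved a definability theorem for general regions, but his language allows arbitrary quantifiers over regions; see also~\cite{Feldman} for first-order theories of convex bodies. Our results are similar in spirit to the universality of finitely forcible graph limits~\cite{CKM}.

The proof rests on the fact that $|x|^2+u(x)$ is convex whenever $u$ varies gently. A single convex set can therefore store an infinite sequence of symbols along its boundary. Finitely many covering relations can check that these symbols form a computation, and can compare a convex body with the output of that computation.

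Section~\ref{sec:background} collects definitions and the prior results that we use. The theorems are proved in Section~\ref{sec:results}, and Section~\ref{sec:discussion} lists open questions.

\section{Background}\label{sec:background}
We review codes and their realizations (Section~\ref{sec:codes}), computability (Section~\ref{sec:comp}), and rigid hyperplane arrangements (Section~\ref{sec:rigid}). Throughout, $d\ge2$, $D:=d+1$, and $m:=d-1$. An object is \emph{algebraic} if its coordinates or coefficients are real algebraic numbers.

\subsection{Neural codes and shapes}\label{sec:codes}
A \emph{code} on $n$ neurons is a set of subsets of $[n]=\{1,\dots,n\}$. Sets $U_1,\dots,U_n\subset\R^N$, called \emph{receptive fields}, \emph{realize} the code
\[
\bigl\{\{i : x\in U_i\} : x\in\R^N\bigr\}.
\]
We write $U_\sigma:=\bigcap_{i\in\sigma}U_i$. As in~\cite{BJ}, receptive fields are always bounded and convex. A realization is \emph{open} or \emph{closed} if all of its fields are.

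A \emph{body} is a compact convex set with nonempty interior. A projective map is \emph{admissible} for a bounded set if it sends no point of its closure to infinity. A map admissible for the convex hull of all the fields preserves the code, so a code can determine shapes only up to such maps. Accordingly, a \emph{class} is a set of bodies in $\R^d$ that is closed under admissible projective maps.

A \emph{pyramid over} a body $K\subset\R^d$ is the convex hull in $\R^D$ of an affine copy of $K$ and a point outside its affine span. A pyramid determines its base up to affine equivalence. Indeed, if it has two apexes, then both bases are pyramids over the hull of the remaining extreme points.

\begin{defn}\label{def:definable}
A realization in $\R^{d+1}$ \emph{has shape} $K$ if $\cl U_1$ is a pyramid over a body projectively equivalent to $K$. A class $\K$ is \emph{open definable} if there is a finite set of codes such that
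\begin{itemize}
\item[(i)] every open realization in $\R^{d+1}$ of one of these codes has a shape in $\K$, and
\item[(ii)] every $K\in\K$ is the shape of such a realization.
\end{itemize}
A body $K$ is \emph{open forcible} if its projective equivalence class is defined in this way by a single code. The terms \emph{closed definable} and \emph{closed forcible} are defined likewise.
\end{defn}

The passage from $\R^d$ to $\R^{d+1}$ cannot be avoided; see Proposition~\ref{prop:sharp}.

\subsection{Computability for convex bodies}\label{sec:comp}
We work in Euclidean spaces, in sequence spaces $A^\N$ ($A$ finite) and $\N^\N$, in spaces of nonempty compact convex sets with the Hausdorff metric, and in finite products of these. Each has a standard countable basis. For convex sets it consists of the balls of rational radius centered at rational polytopes.

A set is \emph{effectively open} if it is a computably enumerable union of basic sets, and \emph{effectively closed} if its complement is effectively open. It is $\Sigma^0_2$ if it is the union of a uniformly effectively closed sequence of sets. It is $\Sigma^1_1$ if it is the projection along $\N^\N$ of an effectively closed set. A body is \emph{computable} (respectively, \emph{hyperarithmetic}) if there is a computable (respectively, hyperarithmetic) sequence of rational polytopes whose $j$-th term is within $2^{-j}$ of it. We use the following standard facts; see~\cite{Weihrauch} and \cite[Chapter~3 and Section~4F]{Mosch}.

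\begin{prop}\label{prop:facts}\leavevmode
\begin{itemize}
\item[(a)] Projections of effectively open sets are effectively open. Projections of effectively closed sets along effectively compact sets are effectively closed. The nonempty compact convex subsets of a rational ball form an effectively compact set.
\item[(b)] The $\Sigma^0_2$ sets include the effectively open sets. They are closed under finite unions and intersections, and under projection along Euclidean spaces and spaces of compact convex sets.
\item[(c)] The $\Sigma^1_1$ sets include all Boolean combinations of $\Sigma^0_2$ sets and all singletons of hyperarithmetic bodies. They are closed under finite unions and intersections, and under projection.
\item[(d)] A nonempty countable $\Sigma^0_2$ set of bodies has a computable member (an isolated point of an effectively compact piece). Every member of a countable $\Sigma^1_1$ set of bodies is hyperarithmetic.
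\end{itemize}
\end{prop}

\begin{example}\label{ex:classes}
The ellipsoids form a $\Sigma^0_2$ class, and so do the polytopes. So do the bodies that are not strictly convex, since these have two distinct points whose midpoint is not interior. Hence the strictly convex bodies form a $\Sigma^1_1$ class.
\end{example}

\subsection{Rigid hyperplane arrangements}\label{sec:rigid}
The \emph{covectors} of a finite family of linear forms on $\R^{D+1}$ are the sign vectors that it takes. If two families are indexed by the same set, the first spans the dual space, and every covector of the first is a covector of the second, then they have the same covectors. This is the fact that a proper quotient of an oriented matroid has smaller rank~\cite[Section~7.7]{OM}.

\begin{thm}[von Staudt; Adiprasito and Padrol~\cite{AP}]\label{thm:staudt}
Let $D\ge3$. Every finite set of nonzero algebraic linear forms on $\R^{D+1}$ lies in a finite spanning set $\mathcal L$ of nonzero forms with the following property. If $(\ell')_{\ell\in\mathcal L}$ has the same covectors as $\mathcal L$, then for some $G\in GL_{D+1}(\R)$ each $\ell'\circ G$ is a positive multiple of $\ell$.
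\end{thm}

In~\cite{AP} this is phrased dually: every finite set of algebraic points lies in a projectively unique point configuration. The multiples have a common sign because the configuration contains a projective basis, so that its matroid is connected.

\section{Results}\label{sec:results}
We state the characterization of definable classes in Section~\ref{sec:main} and prove it in Sections~\ref{sec:hyperplanes}--\ref{sec:converse}. We then characterize the forcible bodies (Section~\ref{sec:single}) and examine other ambient dimensions (Section~\ref{sec:dimension}).

\subsection{Convex codes are universal}\label{sec:main}

\begin{thm}[Universality]\label{thm:main}
Let $\K$ be a class of bodies in $\R^d$, where $d\ge2$.
\begin{itemize}
\item[(a)] $\K$ is open definable if and only if it is $\Sigma^0_2$.
\item[(b)] If $\K$ is $\Sigma^0_2$, then it is closed definable. If it is closed definable, then it is $\Sigma^1_1$.
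\item[(c)] If $d\ge3$, then $\K$ is closed definable if and only if it is $\Sigma^1_1$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:compare}
Every open definable class is closed definable. For $d\ge3$, the class of strictly convex bodies is closed definable but not open definable.
\end{cor}
\begin{proof}
By Example~\ref{ex:classes}, the strictly convex bodies form a $\Sigma^1_1$ class and a $G_\delta$ set. Both this set and its complement are dense, so by Baire's theorem it is not $F_\sigma$.
\end{proof}

We treat the open and closed cases together. In each construction, cubes, balls, halfspaces, and receptive fields are open or closed according to the case. Given a family of sets and another realization of its code, we write $S'$ for the set that plays the role of $S$. A Boolean combination of the sets $S$ is empty exactly when the same combination of the sets $S'$ is empty.

\subsection{Codes can force hyperplanes}\label{sec:hyperplanes}
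Our first goal is to make algebraic halfspaces available as constants.

\begin{defn}
A \emph{diagram} consists of unknown convex subsets $W_1,\dots,W_r$ of an algebraic cube $\Omega\subset\R^D$, together with a condition on them. The condition is a Boolean combination of statements $E=\emptyset$, where $E\subset\Omega$ is a Boolean combination of unknowns and algebraic halfspaces.
\end{defn}

\begin{prop}\label{prop:diagram}
For every diagram there is a finite set of codes with the following properties. In each of their realizations in $\R^D$, the first $r$ fields are the image of a solution under a projective map admissible for $\Omega$. Conversely, some such image of every solution occurs.
\end{prop}

The proof needs a way to force flatness. The closed case of the next lemma adapts the sunflower arguments of~\cite{LSW,Jeffs1,GJMS}. The open case uses a six-sector configuration like that of~\cite{CGIK}, and the idea of forcing a union to be convex, which appears in~\cite{Chan}.

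\begin{lem}\label{lem:flat}
Let a hyperplane $H$ meet the interior of a cube $\Omega\subset\R^D$ and cut it into parts $\Omega^+$ and $\Omega^-$. These three sets belong to a finite family such that, in every realization of its code in $\R^D$, the sets $\Omega'^{\pm}$ are the parts into which some hyperplane cuts $\Omega'$.
\end{lem}
\begin{proof}
\emph{Closed case.} Choose affine coordinates in which $H=\{x_1=0\}$ and the origin is interior to $\Omega$. For $1\le i\le4$ put
\[
A_i^\pm:=\Omega\cap\{\pm(x_1-(i-1)x_2)\ge0\},\qquad L_i:=A_i^+\cap A_i^-.
\]
Any two of the $L_i$ meet in the same set $Z$. The family consists of $\Omega$, the $A_i^\pm$, a segment $S\subset\Omega\setminus Z$ joining $\bigcap_i A_i^+$ to $\bigcap_i A_i^-$, and the faces of a $D$-simplex in $\Omega$.

Consider a realization. Points chosen in the fields of the $D+1$ vertices have no Radon partition, so $\Omega'$ is full-dimensional. Take a segment in $S'$ from $\bigcap_iA_i'^+$ to $\bigcap_iA_i'^-$. By connectedness it contains points $a_i\in L_i'\setminus Z'$, which are necessarily distinct. The line $E$ through them misses $Z'$. Otherwise two of the $a_i$ would lie on the same side of a point of $Z'$, and the nearer one would belong to two of the $L_i'$.

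We claim that $\dim Z'\le D-2$. If not, the plane through $E$ and a relative interior point of $Z'$ contains at least two points of $Z'$. Among the points of $Z'$ in this plane, let $z$ be nearest to $E$, and let $z^*$ be another. At most one $a_i$ is on the line $zz^*$, so two of them, $a_i$ and $a_j$, lie strictly on the same side of it. Then $zz^*$ and $a_ia_j$ are opposite edges of a convex quadrilateral. Its diagonals cross in a point of $L_i'\cap L_j'=Z'$ that is nearer to $E$ than $z$ is, a contradiction.

The set $L_1'\setminus Z'$ is disconnected, since $A_2'^+$ and $A_2'^-$ split it into two nonempty relatively closed pieces. By the claim, $L_1'$ therefore has empty interior. Both $A_1'^+$ and $A_1'^-$ are full-dimensional, as they are proper closed subsets that cover $\Omega'$. So a hyperplane through the interior of $\Omega'$ weakly separates them. Being closed and covering $\Omega'$, they are its two parts.

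\emph{Open case.} Choose affinely independent $z_1,\dots,z_D\in H$, and points $a^\pm$ on the two sides of $H$, so that $\cl\Omega$ is interior to each of the cones with apex $a^\pm$ spanned by the $z_i$. Let $B^\pm$ be the two parts of a large ball containing all of these. Let $N_i$ and $N^\pm$ be small balls around $z_i$ and $a^\pm$. Include these sets in the family, along with the convex hulls of all unions of $\Omega$, $N^\pm$, and the $N_i$. For each $N=N_i$, in coordinates centered at $z_i$ with $x_1>0$ on $B^+$ and $H=\{x_1=0\}$, also include
\[
A^\pm:=N\cap B^\pm,\qquad P^\pm:=N\cap\{\pm(x_2-x_1)>0\},\qquad Q^\pm:=N\cap\{\pm(x_2+x_1)>0\}.
\]
These satisfy $P^\pm\subset Q^\pm\cup A^\mp$, $\;Q^\pm\subset P^\pm\cup A^\pm$, and $\emptyset\ne Q^\pm\cap P^\mp\subset A^\pm$.

We claim that in any realization $A'^+$ and $A'^-$ are at distance zero. If not, there is an affine function $\lambda$ with $\pm\lambda>1$ on $A'^\pm$. On each of the halfspaces $\{\lambda>-1\}$ and $\{\lambda<1\}$, the sets $P'^+$ and $Q'^+$ are nested, and so are $P'^-$ and $Q'^-$. Hence the connected sets $E^\pm:=\cl(P'^\pm\cup Q'^\pm)$ are locally convex, and thus convex by the Tietze--Nakajima theorem. Their intersection has interior points in both $A'^+$ and $A'^-$, so it has one where $\lambda=0$. Near that point $E^\pm$ agrees with $\cl P'^\pm$. The point therefore lies in $P'^+\cap P'^-=\emptyset$, which proves the claim.

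Now let $\ell$ be affine with $\pm\ell>0$ on $B'^\pm$. By symmetry it suffices to show that each $x\in\Omega'$ with $\ell(x)>0$ lies in $B'^+$. Pick $y\in N'^+$ and put $\mu:=\min(\ell(x),\ell(y))>0$. By the claim there are $y_i\in N_i'\cap B'^+$ with $\ell(y_i)<\mu$.

If the balls are small enough, then two disjoint subfamilies of $\{\Omega,N^+,N_1,\dots,N_D\}$ have intersecting hulls only when one contains $\Omega$ and the other contains every $N_i$. The code records this. So an affine dependence among the $D+2$ points $x,y,y_1,\dots,y_D$ takes the form
\[
x=cy+\sum_i c_iy_i,\qquad c+\sum_ic_i=1,\qquad c_i>0 .
\]
Applying $\ell-\mu$ shows that $c>0$. Thus $x$ is a convex combination of points of $B'^+$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:diagram}]
View $\R^D$ as an affine chart in $\R^{D+1}$. Apply Theorem~\ref{thm:staudt} to the forms that define the facets of $\Omega$ and the halfspaces of the diagram, obtaining $\mathcal L$. Tilt the chart slightly, so that no ray of the arrangement is at infinity. This replaces $\Omega$ by a projective copy, and now every nonzero covector occurs in the chart up to sign. Let $\Omega_1$ be a cube whose interior meets every cell of the arrangement in the chart. Take the union of the families that Lemma~\ref{lem:flat} gives for $\Omega_1$ and the hyperplanes of $\mathcal L$. Add $\Omega$ and its intersections with the halfspaces of the diagram, and let $\mathcal C_0$ be the resulting code.

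In a realization of $\mathcal C_0$, the lemma provides forms $\ell'$ that take the same sign vectors on $\Omega_1'$ as $\mathcal L$ takes on $\Omega_1$. By Section~\ref{sec:rigid} the two families have the same covectors, and Theorem~\ref{thm:staudt} gives a map $G$. The sign vector of each vertex $v$ of $\Omega$ occurs in $\Omega_1'$, so the ray through $Gv$ meets $\Omega_1'$. Hence $G$ induces a map $\Phi$ admissible for $\Omega$ with $\Phi(\Omega)\subset\Omega_1'$. It follows that $\Omega'=\Phi(\Omega)$, and likewise for the intersections of $\Omega$ with the halfspaces.

Finally, add $r$ neurons for the unknowns. Keep the codes that restrict to $\mathcal C_0$, in which the new neurons fire only together with that of $\Omega$, and which satisfy the condition of the diagram. By the previous paragraph these codes have the required properties.
\end{proof}

\subsection{Codes can compare convex functions}\label{sec:functions}
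We next pass from diagrams to inequalities between functions on $\R^m$. Put $q(x):=|x|^2$ and $I:=[-1,1]^m$.

\begin{defn}
A \emph{system} has finitely many unknown real-valued convex functions $f$ on $\R^m$. In the closed case with $m\ge2$, we also allow real-valued, lower semicontinuous convex unknowns on the halfspace $\{x_2\ge0\}$. A \emph{term} is an affine function, or an expression $cf(Ax+b)+a(x)$ with $c>0$, $A$ invertible, and $a$ affine. The system is a Boolean combination of statements
\[
\min(g_1,\dots,g_r)\le\max(h_1,\dots,h_s)\quad\text{on }S,
\]
where the $g_i$ and $h_j$ are terms, at most one of which involves no unknown, and $S$ is a polyhedron in their domains. All data are algebraic. A solution is \emph{$C$-bounded} if $|f-q|\le C$ for every unknown $f$.
\end{defn}

Let $\mathcal N$ be the set of bodies in $\R^d$ that contain the unit ball and lie in the concentric ball of radius $d$. It is effectively compact, and by John's theorem it contains an affine copy of every body. Let $\iota_1,\dots,\iota_{2d}\colon\R^m\to\R^d$ be the maps that insert $1$ or $-1$ as an additional coordinate. For $K\in\mathcal N$ put
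\[
\gamma_k(x):=\min\{y>0:\iota_k(x)/y\in K\}.
\]
These functions are convex and $1$-Lipschitz, and $1/d\le\gamma_k(x)\le1+|x|$. Given \emph{output terms} $\varphi_1,\dots,\varphi_{2d}$, each involving an unknown on $\R^m$, we say that a solution \emph{displays} $K$ if $\varphi_k=\gamma_k$ on $I$ for all $k$.

\begin{prop}\label{prop:system}
Let $\K$ be a class and $C$ a positive integer. Suppose that every solution of some system displays a member of $\K\cap\mathcal N$, and that every member of $\K\cap\mathcal N$ is displayed by a $C$-bounded solution. Then $\K$ is definable.
\end{prop}

For the proof we show that a diagram can copy a slice of one unknown into another.

\begin{lem}\label{lem:copy}
Let $P\subset\R^D$ be a $d$-dimensional algebraic polytope, relatively open in the open case, and let $o\in P$ be algebraic. Let $T$ be an algebraic projective isomorphism from the span of $P$ to a hyperplane, admissible for $P$. For unknowns $W$ and $W^*$, the statement
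\[
o\in W\quad\text{and}\quad T(W\cap P)=W^*\cap T(P)
\]
is equivalent to the existence of further unknowns satisfying the condition of a diagram.
\end{lem}
\begin{proof}
It suffices to express ``$o\in W$ and $T(W\cap P)\subset W^*$,'' since we can do the same for $T^{-1}$. Choose an algebraic simplex with vertices $p_0,\dots,p_D$ whose interior contains the closures of $P$ and $T(P)$. Enlarge $\Omega$ to contain it. In homogeneous coordinates, write $x$ as $\sum_j\alpha_j(x)p_j$ and $T(x)$ as $\sum_j\beta_j(x)p_j$. Here $\alpha_j$ and $\beta_j$ are linear forms on the $D$-dimensional linear span of $P$, positive on $\cl P$.

Up to scale, each of $\alpha_j$ and $\beta_j$ depends only on the $j$-th facet of the simplex, and can be perturbed arbitrarily by moving that facet. So for a generic simplex the forms $\beta_0,\dots,\beta_{k-1},\alpha_{k+1},\dots,\alpha_D$ are linearly independent for every $k$. Rescaling the matrix of $T$, we may also assume that $\beta_j>\alpha_j$ on $\cl P$. For $0\le k\le D+1$, let $T_k(x)$ be the point represented by
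\[
\sum_{j<k}\beta_j(x)p_j+\sum_{j\ge k}\alpha_j(x)p_j .
\]
Then $T_0$ is the identity and $T_{D+1}=T$. By independence, $T_k$ and $T_{k+1}$ are isomorphisms onto hyperplanes $H_k$ and $H_{k+1}$ that miss $p_k$. For $x\in P$, the point $T_{k+1}(x)$ lies strictly between $T_k(x)$ and $p_k$.

Introduce unknowns $Z_0,\dots,Z_D$, put $Z_{D+1}:=W^*$, and require
\[
o\in W,\qquad W\cap P\subset Z_0,\qquad (T_k(o),p_k)\subset Z_k,\qquad Z_k\cap H_{k+1}\subset Z_{k+1}\qquad(0\le k\le D),
\]
where the parentheses denote an open segment. These conditions give $p_k\in\cl Z_k$. So for $x\in W\cap P$, induction yields $T_k(x)\in Z_k$ for all $k$, and $T(x)\in W^*$. Conversely, if $o\in W$ and $T(W\cap P)\subset W^*$, let $Z_k$ be the part in $\Omega$ of the infinite cone with apex $p_k$ over $T_k(W\cap P)$, without its apex in the open case. Then $Z_k\cap H_{k+1}=T_{k+1}(W\cap P)$, and the conditions hold.
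\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:system}]
We build a diagram and apply Proposition~\ref{prop:diagram}. Identify $\R^d=\R^m\times\R$ with $\{x_D=0\}$, and call the intersection of an unknown set with this hyperplane a \emph{slice}. Epigraphs are strict in the open case.

\emph{Functions.} If a term $g$ involves $f$, then $\epi g=\tau_g(\epi f)$ for an algebraic affine automorphism $\tau_g$ that preserves the upward direction. The maps $\tau_j(x,y):=(x+e_j,\,y+2x_j+1)$, for $1\le j\le m$, are of the same kind and preserve $\epi(q+C)$. Let $E$ be the epigraph of $C_1\|x\|_\infty-C_2$. We take the integer $C_1$ so large that $y$ tends to $+\infty$ along every ray of every $\tau_g(E)$ and $\tau_j(E)$, and then $C_2$ so large that $E\supset\epi(q-C)$. For a large integer $C_3$, the projective map
\[
\rho(x,y):=\frac{(x,1)}{y+C_3}\qquad(y>-C_3)
\]
is defined on the closures of all these cones and takes them to bounded sets. Let $P$ be $\rho(E)$, or its closure in the closed case. The maps $T_g:=\rho\tau_g\rho^{-1}$ and $T_j:=\rho\tau_j\rho^{-1}$ are admissible for $P$.

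Introduce slices $Y$, $X_f$, and $X_g$. Using Lemma~\ref{lem:copy} with $o=\rho(0,C+1)$, require
\[
\rho\bigl(I\times(m+C,\infty)\bigr)\subset Y\subset P,\qquad T_j(Y)=Y,\qquad Y\subset X_f\subset P,\qquad T_g(X_f)=X_g .
\]
For an unknown on a halfspace, replace $Y\subset X_f$ by $Y\cap\{x_2\ge0\}\subset X_f\subset\{x_2\ge0\}$. In any solution, $\rho^{-1}(Y)$ contains an upward ray over each point of $\R^m$. Hence $\rho^{-1}(X_f)$ is the epigraph of a function $f$ of the allowed kind, and $\rho^{-1}(X_g)=\epi g$. Conversely, $C$-bounded functions yield a solution: use the images under $\rho$ of their epigraphs and of $\epi(q+C)$, taking closures in the closed case, and thicken them to prisms.

An inequality of the system says that $(S\times\R)\cap\bigcap_j\epi h_j\subset\bigcup_i\epi g_i$. All terms but at most one exceed $-C_3$, so it suffices to test this inclusion where $y>-C_3$. After applying $\rho$ it becomes a condition of the diagram. We impose the whole system in this way.

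\emph{The body.} Let $Q$ be the cube in $\R^d$ with vertices $\{\pm2d\}^d$, and let $Q_k$ be the pyramid with apex $0$ over its $k$-th facet. The projective map $\psi_k(x,y):=\iota_k(x)/y$ takes $I\times[1/(2d),\infty)$ onto $\cl Q_k\setminus\{0\}$, and it takes the epigraph of $\gamma_k$ to the corresponding part of $K$. The map $\rho\psi_k^{-1}$ is admissible for $Q_k$. Introduce an unknown $W_0$ whose slice lies in $Q$. By Lemma~\ref{lem:copy} with $o=\iota_k(0)/2$, require
\[
\rho\psi_k^{-1}(W_0\cap Q_k)=X_{\varphi_k}\cap\rho\psi_k^{-1}(Q_k)\qquad(1\le k\le2d).
\]
If the functions display $K$, this holds exactly when the slice of $W_0$ is $K$, or the interior of $K$ in the open case.

\emph{The pyramid.} Let $p:=e_D$. Require that $W_0$ contain the open segment $(0,p)$ and lie in the infinite cone over $Q$ with apex $p$. Require also that $x\mapsto(x+p)/2$ carry $W_0\cap Q$ onto $W_0\cap(Q+p)/2$. Let $W_1$ be the part of $W_0$ between heights $0$ and $1$. The cone over $K$, truncated by $\Omega$, meets these requirements.

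In any solution, $\cl W_1\supset\conv(K,p)$. If the inclusion were strict, there would be an interior point $z$ of $W_1$ and an affine function $\lambda$ with $\lambda(z)>0$, $\lambda(p)=0$, and $\max_K\lambda=0$. Let $z^*\in K$ attain the maximum. One of the segments $zp$ and $zz^*$ meets height $1/2$ at a point of $W_0$ where $\lambda>0$. But the section of $W_0$ at that height lies in $(K+p)/2$. Hence $\cl W_1=\conv(K,p)$.
\end{proof}

\subsection{Convex functions can compute}\label{sec:compute}

\begin{prop}\label{prop:compute}
A system as in Proposition~\ref{prop:system} exists for every $\Sigma^0_2$ class. In the closed case with $d\ge3$, one exists for every $\Sigma^1_1$ class.
\end{prop}

We begin with the classical encoding of computations by tilings (see~\cite{Hanf}), with the grid placed on the integers $2^j3^i$. Consider colorings $\chi$ of the positive integers by a finite set $\Gamma$. A \emph{rule} either excludes a color at $1$, or forbids, for all $n\ge1$, that $\chi(a_in+c_i)=t_i$ hold for all $i$ in a finite list. Here $1\le a_i\le6$, $a_i+c_i\ge1$, and $(a_1,c_1)=(1,0)$.

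\begin{lem}\label{lem:tiling}
Let $\mathcal W\subset A^\N$ be effectively closed. There are finitely many colors, some of which carry a letter of $A$, and finitely many rules with the following properties. In a legal coloring, $\chi(n)$ carries a letter exactly when $n$ is a power of $2$. The words spelled by $\chi(1),\chi(2),\chi(4),\dots$ in legal colorings are exactly those in $\mathcal W$.
\end{lem}
\begin{proof}
Take a Turing machine with a one-way tape that, started with $\omega\in A^\N$ on the tape, halts if and only if $\omega\notin\mathcal W$. The color of $2^j3^i$ will record the symbol in cell $j$ at time $i$, the state if the head is there, and two flags that say whether $i=0$ and whether $j=0$. Halting states are omitted from the colors. All other integers get a color $*$.

The rules say that $\chi(1)\ne*$ has both flags, that $\chi(6n\pm1)=*$, and that $n$, $2n$, and $3n$ are colored $*$ either all together or not at all. The flags at $n$ determine those at $2n$ and $3n$. The colors flagged $i=0$ are those of an initial configuration, and they carry their input letter. The transition function determines $\chi(6n)$ from $\chi(n),\chi(2n),\chi(4n)$. When $n$ is flagged $j=0$, it determines $\chi(3n)$ from $\chi(n),\chi(2n)$. The legal colorings are then the infinite runs.
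\end{proof}

We describe a body by comparing it with a dense sequence of points. Let $J:=I\times[-d,d]$, and call the vectors $\pm e_i/2$ and $\pm e_i/\sqrt2$ of $\R^d$ \emph{steps}. They generate a dense group. Each element of this group in $J$ can be reached from $0$ without leaving $J$: treat one coordinate at a time, and move toward $0$ as long as steps of both signs remain. Visiting these elements in turn, we obtain a computable walk $(z_j,y_j)_{j\ge0}$ that starts at $0$, stays in $J$, and is dense in $J$.

For $K\in\mathcal N$ put
\[
w_k:=\max(\gamma_k-q,\,-m),\qquad w_k^\flat(z):=\min_{x\in\R^m}\bigl(w_k(x)+|x-z|^2\bigr).
\]
Both are computable from $K$ and take values in $[-m,5/4]$. The function $w_k$ equals $\gamma_k-q$ on $I$, equals $-m$ for $|x|\ge d$, and is $(2d+1)$-Lipschitz. Also $q+w_k$ is convex.

A \emph{letter} consists of a step, two sets $X^+,X^-\subset[2d]$, and a bit that says whether the letter is \emph{marked}. A word is a \emph{name} of $K$ if, for all $j$ and $k$, its $j$-th letter has step $(z_{j+1}-z_j,\,y_{j+1}-y_j)$ and satisfies
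\begin{align*}
k\in X^+&\Rightarrow w_k(z_j)\le y_j, & k\notin X^+&\Rightarrow w_k(z_j)\ge y_j,\\
k\in X^-&\Rightarrow w_k^\flat(z_j)\ge y_j, & k\notin X^-&\Rightarrow w_k^\flat(z_j)\le y_j.
\end{align*}
This relation between words and bodies is effectively closed. Every $K\in\mathcal N$ has a name with any prescribed pattern of marks.

\begin{proof}[Proof of Proposition~\ref{prop:compute}]
\emph{Step 1: The words.} If $\K=\bigcup_jF_j$ is $\Sigma^0_2$, let $\mathcal W$ consist of the words that name some $K\in\mathcal N$ lying in $F_j$ for every marked position $j$. Call a word \emph{accepting} if it has a mark.

If $\K$ is $\Sigma^1_1$, write it as the projection of an effectively closed set $F$. Enumerate basic sets $B\times[s]$ whose union is the complement of $F$, where $[s]\subset\N^\N$ consists of the sequences that begin with $s$. The numbers of unmarked letters before the first mark and between successive marks form the \emph{gap sequence} of a word. Let $\mathcal W$ consist of the words that name some $K\in\mathcal N$ such that, for no listed pair, $K\in B$ and the gap sequence begins with $s$. Call a word \emph{accepting} if it has infinitely many marks.

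In both cases $\mathcal W$ is effectively closed, by Proposition~\ref{prop:facts}(a). Every accepting word in $\mathcal W$ names a member of $\K\cap\mathcal N$, and every member has such a name. Fix colors and rules for $\mathcal W$ by Lemma~\ref{lem:tiling}. A color without a letter is regarded as unmarked, with step $0$ and $X^\pm=\emptyset$.

\emph{Step 2: The system.} We write each unknown as $q+u$ and subtract $q$ from all terms. In this notation, $u(x+b)+c$, $\;a^{-2}u(ax+b)$, and $c-|x|^2$ are terms. Constants are available too. Indeed, an unknown with $u(x+e_j)=u(x)$ for all $j$ and $u(2x)/4=u(x)$ is bounded, and hence is zero. An equation stands for two inequalities.

Put $\Lambda:=3d$, $M:=\Lambda^2+1$, and $R:=\sqrt{3M}$. Let $L>7R$ be a sufficiently large integer, depending only on $d$. The \emph{sites} are $s_n:=nLe_1$ for $n\in\mathbb Z$, and $S_+:=\{x_1\ge L/2\}$. The unknowns are $\beta$, $\kappa$, $b_t$ for $t\in\Gamma$, and $u_k$ for $k\in[2d]$. The outputs are $\varphi_k(x):=q(x)+u_k(x+s_1)$. We write ``$g\le h$ at color $t$'' for the inequality $\min(g,b_t)\le h$ on the part of $S_+$ where the terms are defined. The conditions are:
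\begin{itemize}
\item[(S1)] $\beta(x+s_1)=\beta(x)$, and $\beta=\max(-M,\,2M-|x|^2)$ for $|x_1|\le L/2$.
\item[(S2)] On $S_+$ we have $\beta\le\max_tb_t$, and $\min(b_t,b_{t'})\le0$ for $t\ne t'$, and $\min_i a_i^{-2}b_{t_i}(a_ix+s_{c_i})\le0$ for each forbidden pattern. Also $b_t(s_1)\le0$ if $t$ is excluded at $1$.
\item[(S3)] $\kappa(x+s_1)=\kappa(x)$, $\;\kappa(0)\le0$, $\;\kappa\le\Lambda^2$, and $u_k\le\Lambda$.
\item[(S4)] $u_k(x+s_1)=u_k(x+z)-y$ at each color whose step is $(z,y)$.
\item[(S5)] $u_k\le\kappa$ at each color with $k\in X^+$, and $\beta-2M\le u_k$ at each color with $k\in X^-$.
\end{itemize}
For a $\Sigma^0_2$ class we add:
\begin{itemize}
\item[(S6)] For some marked color $t$, the statement ``$\min(b_t,\beta)\le0$ on $S_+$'' is false.
\end{itemize}
For a $\Sigma^1_1$ class we instead add an unknown $v$ on $\{x_2\ge0\}$ and the conditions:
\begin{itemize}
\item[(S6$'$)] $v\le0$; $\;v\le-2$ where $x_2=1$; $\;v\ge\beta-2M$ on $S_+\cap\{x_2=0\}$; and, at each unmarked color,
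\[
v(x_1,x_2/2,x_3,\dots,x_m)-\tfrac34x_2^2\le v(x+s_1).
\]
\end{itemize}
The left side of the last inequality is a term, because adding $q$ gives $(q+v)(x_1,x_2/2,x_3,\dots,x_m)$.

\emph{Step 3: Every solution displays a member of $\K$.} Condition (S1) determines $\beta$. Fix $n\ge1$. The ball around $s_n$ on which $\beta>0$ is partitioned by the open sets $\{b_t>0\}$, so it lies in one of them. Call the corresponding color $\chi(n)$. Evaluating (S2) at the sites shows that $\chi$ is legal, so it spells a word $\omega\in\mathcal W$.

On $B_n:=\{|x-s_n|^2\le M\}$ we have $b_{\chi(n)}\ge\beta\ge M$. The right side of each inequality imposed at a color is less than $M$. Therefore the inequalities imposed at color $\chi(n)$ hold outright on $B_n$.

We check that $\omega$ is accepting. For (S6) this is immediate. For (S6$'$), put $e(n,r):=v(s_n+re_2)+r^2$ for $0\le r\le1$. Then $e(n,1)\le-1$ and $e(n,0)\ge0$, and $e(n,r/2)\le e(n+1,r)$ when $\chi(n)$ is unmarked. If no color from $n$ on were marked, we would have $e(n,2^{-i})\le e(n+i,1)\le-1$ for all $i$. This contradicts lower semicontinuity at $s_n$.

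Thus $\omega$ names some $K\in\K\cap\mathcal N$. Fix $k$ and put $w(x):=u_k(s_1+x)$. We must show that $w=w_k$ on $I$. Let $(z^{(n)},y^{(n)})$ be the sum of the steps of $\chi(1),\dots,\chi(n-1)$. This is a point of the walk, and it equals $(z_j,y_j)$ when $n=2^j$. For $x\in I$ the point $s_n+x-z^{(n+1)}$ lies in $B_n$, since $4m\le M$. Applying (S4) there and using induction, we get
\begin{equation}\label{eq:walk}
u_k(s_n+x-z^{(n)})=w(x)-y^{(n)}\qquad(x\in I,\ n\ge1).
\end{equation}
If $w_k(z_j)<y_j$, then $k\in X^+$ in the $j$-th letter. Then (S5), (S3), and \eqref{eq:walk} give $w(z_j)\le y_j$. By density, $w\le w_k$ on $I$.

If $w_k^\flat(z_j)>y_j$, then $k\in X^-$, and similarly $w(x)\ge y_j-|x-z_j|^2$ for $x\in I$. By density,
\[
w(x)\ge w_k^\flat(z)-|x-z|^2\qquad(x,z\in I).
\]
Given $x\in I$, choose $z\in I$ so that $2z$ is a subgradient of $\gamma_k$ at $x$. For every $x^*\in\R^m$,
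\[
w_k(x^*)+|x^*-z|^2\ge\gamma_k(x^*)-2z\cdot x^*+|z|^2\ge\gamma_k(x)-2z\cdot x+|z|^2=w_k(x)+|x-z|^2 .
\]
Hence $w(x)\ge w_k(x)$, and the solution displays $K$.

\emph{Step 4: Every $K\in\K\cap\mathcal N$ is displayed.} Take an accepting name of $K$ in $\mathcal W$ and a legal coloring $\chi$ that spells it. Let $\delta(x)$ be the distance from $x$ to the nearest site. Put
\[
\beta:=\max(-M,\,2M-\delta^2),\qquad \kappa:=\Lambda^2-\max(\Lambda-\delta,0)^2 .
\]
Let $b_t$ equal $\beta$ within distance $R$ of the sites $s_n$ with $n\ge1$ and $\chi(n)=t$, and equal $-M$ elsewhere. Since $L$ is large, there is a smooth $\eta\colon\R\to[-d,d]$ with $|\eta''|\le2$ that equals $y^{(n)}$ within distance $2R$ of $nL$, for each $n\ge1$. Put
\[
u_k(x):=\max_{n\ge1}w_k(x-s_n+z^{(n)})-\eta(x_1).
\]
Each of these functions becomes convex when $q$ is added. For $\beta$ and $b_t$ the sum is a supremum of convex functions. For $\kappa$ it is, near a site and up to an affine function, $2\Lambda\delta$ for $\delta\le\Lambda$ and $\delta^2+\Lambda^2$ beyond; away from the sites it is $q+\Lambda^2$. For $u_k$ it is locally either $q-m-\eta$ or a translate of $q+w_k$ plus an affine function.

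Conditions (S1) and (S3) hold, and $|u_k|\le\Lambda$. In (S2), only the forbidden patterns need comment. If all the terms were positive at $x$, then $x$ would be within $R$ of some $s_n$ with $n\ge1$. Then $a_ix+s_{c_i}$ would be within $6R$ of $s_{a_in+c_i}$ and within $R$ of a site of color $t_i$. As $L>7R$, the pattern would occur in $\chi$.

The right side of each inequality imposed at a color is at least $-M$. So we need to check such an inequality only within distance $R$ of the sites of that color. Within distance $2R$ of $s_n$ we have
\[
u_k(x)=w_k(x-s_n+z^{(n)})-y^{(n)},
\]
which gives (S4). If $k\in X^+$ for $\chi(n)$, then $u_k(s_n)\le0$, so $u_k\le\min(\Lambda\delta,\Lambda^2)\le\kappa$ there. If $k\in X^-$, then $w_k^\flat(z^{(n)})\ge y^{(n)}$, so $u_k\ge-\delta^2=\beta-2M$ there. This gives (S5). Condition (S6) holds because the name has a mark.

For (S6$'$), let $r_n\ge0$ be least such that $\chi(n+r_n)$ is marked, and put
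\[
v(x):=\max\Bigl(-M,\ \sup_{n\ge1}\bigl(-|x-s_n|^2-2^{r_n}x_2\bigr)\Bigr)\qquad(x_2\ge0).
\]
Then $q+v$ is convex and lower semicontinuous, and the first three conditions hold. If $\chi(n)$ is unmarked, then $r_n=r_{n+1}+1$. Within distance $R$ of $s_n$, the left side of the fourth condition is
\[
\max\bigl(-M-\tfrac34x_2^2,\ -|x-s_n|^2-2^{r_{n+1}}x_2\bigr)\le v(x+s_1).
\]
We have found a $2M$-bounded solution that displays $K$.
\end{proof}

\subsection{Codes define no other classes}\label{sec:converse}
For the converse, the main point is that a cover by open convex sets has a certificate consisting of finitely many flats.

\begin{lem}\label{lem:cover}
Identify nonempty bounded open convex subsets of $\R^D$ with their closures. For $\emptyset\ne\sigma\subset[n]$ and $\tau\subset[n]$, the condition $U_\sigma\subset\bigcup_{j\in\tau}U_j$ is $\Sigma^0_2$.
\end{lem}
\begin{proof}
For an affine map $\alpha\colon\R^k\to\R^D$, put $V_j:=\alpha^{-1}(U_j)$, and say that $\alpha$ is \emph{covered} if $V_\sigma\subset\bigcup_{j\in\tau}V_j$. We prove by induction on $k$ that this is a $\Sigma^0_2$ condition on $(\alpha,U_1,\dots,U_n)$. The case $k=0$ is clear. For $k>0$, we claim that $\alpha$ is covered if and only if some $\tau_0\subset\tau$ satisfies the following.
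\begin{itemize}
\item[(i)] $V_j\ne\emptyset$ for all $j\in\tau_0$, and $V_\sigma\subset\bigcup_{j\in\tau_0}\alpha^{-1}(\cl U_j)$.
\item[(ii)] For each nonempty $\pi\subset\tau_0$, either $V_\pi\ne\emptyset$, or there are affine functions $(\ell_j)_{j\in\pi}$ with sum zero and $\ell_j\ge0$ on $V_j$, such that the restriction of $\alpha$ to the zero set of some nonconstant $\ell_j$ is covered.
\end{itemize}
Here nonemptiness is effectively open, while the inclusion in (i) and the inequalities in (ii) are effectively closed. So the claim completes the induction, by Proposition~\ref{prop:facts}(b).

If $\alpha$ is covered, let $\tau_0$ consist of all $j\in\tau$ with $V_j\ne\emptyset$. When $V_\pi=\emptyset$, we obtain the $\ell_j$ by separating the open set $\prod_{j\in\pi}V_j$ from the diagonal.

Conversely, assume (i) and (ii), and suppose that $x\in V_\sigma$ lies in no $V_j$ with $j\in\tau$. For $j\in\tau_0$ we have $\alpha^{-1}(\cl U_j)=\cl V_j$, so $\pi:=\{j\in\tau_0:x\in\cl V_j\}$ is nonempty. If $o\in V_\pi$, then for small $\varepsilon>0$ the point $x+\varepsilon(x-o)$ lies in $V_\sigma$ and in no $\cl V_j$ with $j\in\tau_0$, contrary to (i). So the functions $\ell_j$ of (ii) exist. They are nonnegative at $x$ and sum to zero, so they all vanish at $x$. This contradicts the last part of (ii).
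\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:system} and~\ref{prop:compute} give all the assertions of definability. For the converses, discard the neurons that never fire. The condition $U_\sigma\not\subset\bigcup_{j\notin\sigma}U_j$ is $\Sigma^0_2$ in both cases, as it asserts the existence of a point with open and closed properties. Hence the closed realizations of a code form a $\Sigma^1_1$ set, and by Lemma~\ref{lem:cover} its open realizations form a $\Sigma^0_2$ set.

A realization has shape $K$ exactly when some admissible projective map takes $\conv(K,e_D)$ to $\cl U_1$. This condition is $\Sigma^0_2$. A definable class is the set of all shapes of realizations of its codes, so Proposition~\ref{prop:facts} finishes the proof.
\end{proof}

\begin{remark}
In the closed case the base of the pyramid can be given a neuron of its own. That receptive field is then itself a projective copy of $K$.
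\end{remark}

\subsection{The shapes forced by a single code}\label{sec:single}

\begin{thm}[Forcible bodies]\label{thm:single}
Let $K\subset\R^d$ be a body, where $d\ge2$.
\begin{itemize}
\item[(a)] $K$ is open forcible if and only if it is projectively equivalent to a computable body. In that case it is also closed forcible.
\item[(b)] If $d\ge3$, then $K$ is closed forcible if and only if it is projectively equivalent to a hyperarithmetic body.
\end{itemize}
\end{thm}
\begin{proof}
Let $\K$ be the equivalence class of $K$. If finitely many codes define $\K$, then so does any one of them that is realizable in $\R^D$. Thus $K$ is forcible exactly when $\K$ is definable. By Proposition~\ref{prop:facts}, $\K$ is $\Sigma^0_2$ if it has a computable member, and $\Sigma^1_1$ if it has a hyperarithmetic member. By Theorem~\ref{thm:main} and Proposition~\ref{prop:facts}(d), it remains to find a $\Sigma^0_2$ set $F$ such that $\K\cap F$ is nonempty and countable.

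The moments $\int_{T(K)}x^a\,dx$ determine $T(K)$, and they are smooth functions of the admissible projective map $T$. Choose as many moments as possible whose differentials are linearly independent at some $T$. Near that point they define a submersion, so after moving $T$ slightly their values form a rational vector $c$. Let $F$ be the set of bodies at which these moments equal $c$ and have independent differentials along the projective group. Infinitesimal projective maps are polynomial vector fields, so by the divergence theorem the entries of these differentials are rational linear combinations of moments. Hence $F$ is $\Sigma^0_2$.

The maps $T$ with $T(K)\in F$ form a nonempty submanifold. By maximality, the differential of every moment vanishes along it. So $T(K)$ is constant on each of its countably many components.
\end{proof}

\subsection{Other ambient dimensions}\label{sec:dimension}
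The extra dimension in Definition~\ref{def:definable} is needed even for the ball.

\begin{prop}\label{prop:sharp}
Suppose that $K=\cl U_1$ is a strictly convex body in an open or closed realization in $\R^d$. Then the same code has a realization of the same kind in $\R^d$ in which $\cl U_1$ is not strictly convex.
\end{prop}
\begin{proof}
Shrinking successively, find a nonempty relatively open $N\subset\partial K$ such that each $\partial U_j$ either contains $N$ or misses it. Fix $x\in N$. By strict convexity, halfspaces cut arbitrarily small caps from $K$ around $x$, and a small cap is the hull of a subset of $N$. If $\partial U_j\supset N$, then $\cl U_j$ contains this cap, and rays through $N$ from an interior point of the cap leave $K$ and $\cl U_j$ at the same points.

So on a small ball $B$ around $x$, each field agrees with $U_1$, with $B$, or with $\emptyset$. Take a halfspace that cuts from $K$ a small cap interior to $B$. By convexity it cuts the same cap from every field of the first kind. Remove the cap from all of them. Its points acquire the codeword of $B\setminus U_1$, and no codeword disappears. The first field now has a flat facet.
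\end{proof}

In higher dimensions, forced shapes survive as sections.

\begin{prop}\label{prop:section}
Let $K\subset\R^d$ be forcible. There is a code, realizable in $\R^{d+1}$, each of whose realizations in any dimension has a $(d+1)$-dimensional section of shape $K$.
\end{prop}
\begin{proof}
Realize a code that forces $K$ in the interior of a $D$-simplex with barycentric coordinates $\lambda_0,\dots,\lambda_D$. Add small balls $N_i$ around the vertices and the hulls $N_\pi:=\conv\bigcup_{i\in\pi}N_i$, and let $N$ be the largest of these. For each codeword choose an interior point $p$ of the simplex where it occurs. Add the sets $A_{p,i}:=N\cap\{\lambda_i>\lambda_i(p)\}$, using $\ge$ in the closed case. For every proper subset $\pi$ we have $N_\pi\subset\bigcup_{i\in\pi}A_{p,i}$. In the closed case the $A_{p,i}$ cover $N$, and $p$ is their only common point. In the open case they have no common point, and $p$ is the only point of $N$ that they miss.

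Given a realization of the enlarged code, choose $y_i\in N_i'$. These points have no Radon partition, so they span a $D$-simplex. By the Knaster--Kuratowski--Mazurkiewicz lemma, this simplex has a point in all of the $A_{p,i}'$ in the closed case, and a point in none of them in the open case. That point has the same codeword as $p$. Hence the original fields realize the original code on the affine span of the $y_i$.
\end{proof}

\begin{remark}
Taking $K$ to be a disk gives open convex and closed convex codes with no polytopal realization in any dimension, which answers the question from~\cite{BJ,KLR}. Taking a computable body that is not semialgebraic shows that semialgebraic sets do not suffice either.
\end{remark}

\section{Discussion}\label{sec:discussion}
In the plane, polygons realize every convex code~\cite{BJ}. We have seen that from dimension three on, a finite list of codewords can specify any computable shape (Theorem~\ref{thm:single}). Consequently, a family of convex sets that suffices to realize all convex codes must have every computable body among its sections, up to projective equivalence (Proposition~\ref{prop:section}).

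Theorem~\ref{thm:main} also measures the difference between open and closed convexity that motivated~\cite{GJMS}. The two constructions differ in expressive power only through condition (S6$'$), which places infinitely many strict requirements along the boundary of a closed set. Lemma~\ref{lem:cover} shows that open sets cannot imitate this.

Several questions remain. First, we have not determined the closed definable classes for $d=2$; they lie between $\Sigma^0_2$ and $\Sigma^1_1$. Second, can every nonempty definable class be defined by one code rather than finitely many? Third, our codes are very large. How many neurons are needed to force a disk, and can it be done with codewords of size at most three? Finally, real place fields are only approximately convex. A quantitative version of Theorem~\ref{thm:single} would indicate how much of this geometric information survives in biological data.

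\begin{thebibliography}{99}
\bibitem{OD} J.~O'Keefe and J.~Dostrovsky. The hippocampus as a spatial map. \emph{Brain Res.} 34 (1971), 171--175.
\bibitem{CIVY} C.~Curto, V.~Itskov, A.~Veliz-Cuba, and N.~Youngs. The neural ring: an algebraic tool for analyzing the intrinsic structure of neural codes. \emph{Bull. Math. Biol.} 75 (2013), 1571--1611.
\bibitem{CI} C.~Curto and V.~Itskov. Cell groups reveal structure of stimulus space. \emph{PLoS Comput. Biol.} 4 (2008), e1000205.
\bibitem{CGIK} J.~Cruz, C.~Giusti, V.~Itskov, and B.~Kronholm. On open and closed convex codes. \emph{Discrete Comput. Geom.} 61 (2019), 247--270.
\bibitem{LSW} C.~Lienkaemper, A.~Shiu, and Z.~Woodstock. Obstructions to convexity in neural codes. \emph{Adv. Appl. Math.} 85 (2017), 31--59.
\bibitem{GJMS} B.~Gambacini, R.~A.~Jeffs, S.~Macdonald, and A.~Shiu. Non-monotonicity of closed convexity in neural codes. \emph{Vietnam J. Math.} 50 (2022), 359--373.
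\bibitem{Chan} P.~Chan, K.~Johnston, J.~Lent, A.~Ruys de Perez, and A.~Shiu. Nondegenerate neural codes and obstructions to closed-convexity. \emph{SIAM J. Discrete Math.} 37 (2023), 114--145.
\bibitem{Jeffs2} R.~A.~Jeffs. Open, closed, and non-degenerate embedding dimensions of neural codes. \emph{Discrete Comput. Geom.} 71 (2024), 764--786.
\bibitem{Liu} W.~Liu. Sharp threshold for non-monotonicity of closed convexity and locally good non-convex neural codes. arXiv:2612.03391.
\bibitem{KLR} A.~Kunin, C.~Lienkaemper, and Z.~Rosen. Oriented matroids and combinatorial neural codes. arXiv:2002.03542.
\bibitem{BJ} B.~Bukh and R.~A.~Jeffs. Planar convex codes are decidable. \emph{SIAM J. Discrete Math.} 37 (2023); arXiv:2207.06290.
\bibitem{Below} A.~Below. \emph{Complexity of triangulation}. PhD thesis, ETH Z\"urich, 2002.
\bibitem{AP} K.~A.~Adiprasito and A.~Padrol. A universality theorem for projectively unique polytopes and a conjecture of Shephard. \emph{Israel J. Math.} 211 (2016); arXiv:1301.2960.
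\bibitem{Davis} E.~Davis. The expressivity of quantifying over regions. \emph{J. Logic Comput.} 16 (2006), 891--916.
\bibitem{Feldman} D.~V.~Feldman. Elementary equivalence of convex bodies in affine and projective languages. arXiv:2607.25064.
\bibitem{CKM} J.~W.~Cooper, D.~Kr\'al', and T.~L.~Martins. Finitely forcible graph limits are universal. \emph{Adv. Math.} 340 (2018), 819--854.
\bibitem{Weihrauch} K.~Weihrauch. \emph{Computable Analysis}. Springer, 2000.
\bibitem{Mosch} Y.~N.~Moschovakis. \emph{Descriptive Set Theory}, second edition. American Mathematical Society, 2009.
\bibitem{OM} A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White, and G.~M.~Ziegler. \emph{Oriented Matroids}, second edition. Cambridge University Press, 1999.
\bibitem{Jeffs1} R.~A.~Jeffs. Sunflowers of convex open sets. \emph{Adv. Appl. Math.} 111 (2019), 101935.
\bibitem{Hanf} W.~Hanf. Nonrecursive tilings of the plane. I. \emph{J. Symbolic Logic} 39 (1974), 283--285.
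\end{thebibliography}

\end{document}
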